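\documentclass[reqno,11pt]{article}
\usepackage[square,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathds{N}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{lem}{\textsc{Lemma}}
\newtheorem{prp}{\textsc{Proposition}}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\title{\textbf{Sharp Berry-Esseen theorems for Pitman's $\alpha$-diversity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the number of blocks of the Ewens-Pitman partition of $\{1,\dots,n\}$, and let $d_n$ be the Kolmogorov distance between $K_n/n^{\alpha}$ and its limit, Pitman's $\alpha$-diversity. Dolera and Favaro proved that $d_n\le C(\alpha,\theta)n^{-\alpha}$ for $\theta>0$. We determine $d_n$ up to absolute constants, simultaneously for all $\alpha\in(0,1)$, $\theta>-\alpha$ and $n\in\N$. For fixed parameters the order is $n^{-\min\{\alpha,\alpha+\theta\}}$, and we compute the exact leading constant. The proof has three ingredients: i) a maximum principle for the recursion satisfied by the law of $K_n$; ii) a discrete reverse Poincar\'e inequality; iii) an inequality of Paley-Zygmund type for the Kolmogorov distance. As an application we settle a problem of Dolera and Favaro on $\alpha$-stable Poisson-Kingman partitions: the rate $n^{-\alpha}$ holds if and only if the $\alpha$-diversity has a locally Lipschitz density $f$ for which $(1+s^{1/(1-\alpha)})f(s)$ and $sf'(s)$ are bounded.
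\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1)$ and $\theta>-\alpha$. The two parameter Poisson-Dirichlet process (Perman et al.\ \cite{PPY}) gives mass $V_i\prod_{j<i}(1-V_j)$ to $i\in\N$, where the $V_i$ are independent Beta$(1-\alpha,\theta+i\alpha)$ variables. Grouping the equal values in a sample of size $n$ from it produces the Ewens-Pitman partition of $\{1,\dots,n\}$. Its number of blocks $K_n$ has law
\begin{equation}\label{pmf}
\PP[K_n=k]=\frac{\Gamma(1+\theta)\,\Gamma(k+\theta/\alpha)}{\alpha\,\Gamma(1+\theta/\alpha)\,\Gamma(n+\theta)}\;\frac1{k!}\sum_{i=1}^k(-1)^i\binom ki[-i\alpha]_{(n)},
\end{equation}
where $[x]_{(n)}:=x(x+1)\cdots(x+n-1)$. By Theorem 3.8 of Pitman \cite{Pit06}, $K_n/n^\alpha$ converges almost surely to a random variable $S$, the $\alpha$-diversity, with density
\begin{equation}\label{ml}
f(s)=\frac{\Gamma(1+\theta)}{\Gamma(1+\theta/\alpha)}\,s^{\theta/\alpha}g(s),\qquad g(s):=\sum_{j\ge0}\frac{(-s)^j}{j!\,\Gamma(1-\alpha-\alpha j)},\qquad s>0 .
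\end{equation}
Here $g$ is the Mittag-Leffler density. We write $F$ for the distribution function of $S$ and $\dd_K$ for the Kolmogorov distance, and we study
\[
d_n:=\dd_K(K_n/n^\alpha;S)=\sup_{x\ge0}\big|\PP[K_n\le xn^\alpha]-F(x)\big| .
\]

The closest earlier result is due to Dolera and Favaro \cite{DF}, who showed that $d_n\le C(\alpha,\theta)n^{-\alpha}$ for $\theta>0$. Their theorem does not cover $\theta\le0$, gives no lower bound, and does not identify the size of $C(\alpha,\theta)$. The sequence $(K_n)$ is a balanced triangular P\'olya urn. For a family of such urns corresponding to $\alpha=1/2$, Pek\"oz et al.\ \cite{PRR} obtained upper and lower bounds of order $n^{-1/2}$ by Stein's method. Flajolet et al.\ \cite{FDP} give error terms for moments and in a local limit theorem, and rates for general triangular urns are the subject of Problem 13.1 of Janson \cite{Jan}. Recent work on $K_n$ has turned to the Gaussian fluctuations of $K_n-n^\alpha S$ (Bercu and Favaro \cite{BF}, Wang \cite{Wan}) and to the regime in which $\theta$ is proportional to $n$ (Contardi et al.\ \cite{CDF}, Bercu et al.\ \cite{BCDF}).

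In this paper we find the order of $d_n$ as a function of all three variables $\alpha,\theta,n$. With $\theta_+:=\max\{\theta,0\}$, put
\begin{gather*}
\tau:=\theta_++\frac1{1-\alpha},\qquad \sigma:=\Big(1+\frac{1-\alpha}{\alpha}\,\theta_+\Big)^{1/2},\qquad q_n:=\PP[K_n=1]=\frac{[1-\alpha]_{(n-1)}}{[1+\theta]_{(n-1)}},\\
L_n:=\min\Big\{\frac1{1-\alpha},\ \log\Big(e+\frac n\tau\Big)\Big\},\qquad \rho_n:=\Big(\frac\tau n\Big)^{\alpha}L_n .
\end{gather*}

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that, for every $\alpha\in(0,1)$, $\theta>-\alpha$ and $n\in\N$,
\[
c\,\min\{1,\ q_n+\sigma\rho_n\}\ \le\ d_n\ \le\ C\,\min\{1,\ q_n+\sigma\rho_n\}.
\]
\end{thm}

We have not computed numerical values of $c$ and $C$. For $\theta\ge0$ one has $q_n\le n^{-\alpha}\le\rho_n$. Hence, for fixed $\alpha$, the best constant in the theorem of \cite{DF} has order $(1+\theta)^{\alpha+1/2}$. For fixed $\theta<0$ the term $q_n$ dominates, and the rate $n^{-\alpha}$ is false. When both parameters are fixed we also obtain the leading constant.

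\begin{thm}\label{exact}
Fix $\alpha\in(0,1)$ and $\theta>-\alpha$. If $\theta\ge0$, then
\[
\lim_{n\to\infty}n^{\alpha}d_n=\frac12\sup_{x>0}\Big\{f(x)+\Big|\Big(\frac{2\theta}{\alpha}-1\Big)f(x)-xf'(x)\Big|\Big\}.
\]
If $\theta<0$, then
\[
\lim_{n\to\infty}n^{\alpha+\theta}d_n=\frac{\Gamma(1+\theta)}{\Gamma(1-\alpha)\,\Gamma(2+\theta/\alpha)} .
\]
\end{thm}

The proof of Theorem \ref{main} does not use the compound Poisson representation of \cite{DF}. It rests on three steps. i) The distribution function of $K_n$ solves an upwind difference scheme, and its differences obey a maximum principle. As in the classical stability and consistency argument for such schemes, the one-step errors can then be summed. ii) The smoothness needed to start this argument comes from a discrete-time variant of the reverse Poincar\'e inequality of Bakry-\'Emery theory (see \cite{BGL}). iii) The lower bound comes from comparing two moments of high order, in the manner of the Paley-Zygmund inequality.

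We apply these estimates to the $\alpha$-stable Poisson-Kingman partitions of Pitman \cite{Pit03}. These arise by conditioning the Ewens-Pitman partition on $S$ and then giving $S$ an arbitrary law on $(0,\infty)$. Remark 2 of \cite{DF} poses the problem of extending the Berry-Esseen theorem to this class. Theorem \ref{pk} below gives a necessary and sufficient condition for the rate $n^{-\alpha}$, and determines the best constant up to a factor depending only on $\alpha$.

Theorems \ref{main} and \ref{exact} are proved in Sections \ref{sec2} and \ref{sec3}. Section \ref{sec4} contains the statement and the proof of Theorem \ref{pk}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Subsections \ref{ss1}--\ref{ss3} prove the upper bound, and Subsections \ref{ss4}--\ref{ss5} the lower bound. In this section the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute, and $\|\cdot\|$ is the supremum norm on $\Z$. We write
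\[
\eps:=1-\alpha,\quad b:=\theta/\alpha,\quad \beta:=b+1,\quad N_n:=n+\theta,\quad w_k:=k+b,\quad \pi_n(k):=\frac{\alpha w_k}{N_n}.
\]
When the second parameter varies, $\PP_b$ and $\E_b$ refer to the model with $\theta=\alpha b$.

We use the following facts from Chapter 3 of \cite{Pit06}. The sequence $(K_n)$ is a Markov chain with $K_1=1$, which moves from $k$ to $k+1$ at time $n$ with probability $\pi_n(k)$ and otherwise stays at $k$. For $s>-\beta$, the density of $\PP_{b+s}$ with respect to $\PP_b$ is $S^s/\E_bS^s$. Together with \eqref{pmf} and \eqref{ml}, this gives
\begin{equation}\label{mom}
\E S^s=\frac{\Gamma(\beta+s)\Gamma(1+\theta)}{\Gamma(\beta)\Gamma(1+\theta+\alpha s)},\qquad
\E[S^s\,|\,K_n=k]=\frac{\Gamma(w_k+s)\Gamma(N_n)}{\Gamma(w_k)\Gamma(N_n+\alpha s)} .
\end{equation}
In particular,
\begin{equation}\label{X}
X_n:=\E[S\,|\,K_n]=\frac{K_n+b}{c_n},\quad c_n:=\frac{\Gamma(N_n+\alpha)}{\Gamma(N_n)},\qquad
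\PP_{b+1}[K_n=k]=\frac{w_k\,\PP_b[K_n=k]}{\E_b[K_n+b]} .
\end{equation}

\subsection{A monotone recursion for the law of $K_n$}\label{ss1}

For a function $u$ on $\Z$ put $\nabla u(k):=u(k)-u(k-1)$ and $Au(k):=w_k\nabla u(k)$. Define
\[
F_n(k):=\PP[K_n\le k],\qquad p_n:=\nabla F_n,\qquad h_n:=AF_n,\qquad v_n:=\nabla h_n-p_n ,
\]
so that $v_n(k)=w_{k-1}\nabla p_n(k)$. The functions $p_n$ and $h_n$ are supported in $[1,n]$, and $v_n$ in $[1,n+1]$. By the Markov property, $u_n=F_n$ solves
\begin{equation}\label{rec1}
u_{n+1}=u_n-\frac{\alpha}{N_n}Au_n,\quad\text{i.e.}\quad u_{n+1}(k)=(1-\pi_n(k))u_n(k)+\pi_n(k)u_n(k-1).
\end{equation}
Since $A$ does not depend on $n$, the functions $h_n$ and $Ah_n$ solve \eqref{rec1} too. Taking differences, we see that $y_n=p_n$ and $y_n=v_n$ solve
\begin{equation}\label{rec2}
y_{n+1}(k)=(1-\pi_n(k))\,y_n(k)+\pi_n(k-1)\,y_n(k-1),
\end{equation}
whose coefficients add up to $1-\alpha/N_n$. For $z_n(k):=(n-\alpha k)y_n(k)=N_n(1-\pi_n(k))y_n(k)$, equation \eqref{rec2} becomes
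\begin{equation}\label{rec3}
z_{n+1}(k)=\frac{n+1-\alpha k}{N_n}\,z_n(k)+\pi_n(k-1)\big[z_n(k-1)+\eps\,y_n(k-1)\big],
\end{equation}
where the two coefficients add up to $1+\eps/N_n$.

Let $k_0:=0$ if $\theta\ge0$ and $k_0:=1$ if $\theta<0$. For $n\ge8\tau$ we have $|\theta|\le n/8$ and $\eps n\ge8$, whence
\begin{equation}\label{pos}
0\le\pi_n(k)\le1\quad(k_0\le k\le n+2),\qquad 1-\pi_n(k)\ge\frac{\eps n}{2N_n}\quad(k\le n+1).
\end{equation}

\begin{lem}\label{prop}
Let $n_*\ge8\tau$. For $n\ge n_*$, let $y_n\ge0$ be supported in $(k_0,n+1]$ and satisfy \eqref{rec2} with $\le$ in place of $=$. If $\|y_{n_*}\|\le a$, then $\|y_n\|\lesssim a(n_*/n)^\alpha$. If in addition $\|(1-\pi_{n_*})y_{n_*}\|\le\eps a$, then $\|(1-\pi_n)y_n\|\lesssim\eps aL_n(n_*/n)^\alpha$.
\end{lem}

\begin{proof}
By \eqref{pos}, \eqref{rec2} and \eqref{rec3},
\[
\|y_{n+1}\|\le(1-\alpha/N_n)\|y_n\|,\qquad \|z_{n+1}\|\le(1+\eps/N_n)\|z_n\|+\eps\|y_n\| .
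\]
For $n_*\le j\le n$ we have $\sum_{i=j}^{n-1}1/N_i=\log(n/j)+O(1)$. This gives the first claim, and then
\[
\|z_n\|\lesssim\eps an_*\Big(\frac n{n_*}\Big)^{\eps}+\eps a\sum_{j=n_*}^{n-1}\Big(\frac nj\Big)^{\eps}\Big(\frac{n_*}j\Big)^{\alpha}\lesssim\eps an\Big(\frac{n_*}n\Big)^\alpha\log\Big(e+\frac n\tau\Big).
\]
The second claim follows from this bound and $\|(1-\pi_n)y_n\|\le\|y_n\|$.
\end{proof}

\subsection{A quantitative smoothing estimate}\label{ss2}

When $\theta$ is large, the law of $K_n$ has already spread out by the time Lemma \ref{prop} applies. The next lemma measures this effect.

\begin{lem}\label{poinc}
Let $\theta>0$, let $l\ge8\tau$ and $l'\ge e^{1/\alpha}l$ be integers, and let $u_n$ be either $F_n$ or $h_n$. If $u_l^2\le\phi F_l$ for a nondecreasing function $\phi\ge0$, then $w(\nabla u_{l'})^2\le8\eps^{-1}\phi F_{l'}$.
\end{lem}

\begin{proof}
Let $\mathcal P_n$ be the Markov operator defined by the right-hand side of \eqref{rec1}, with $\pi_n$ truncated to $[0,1]$. For $n\ge l$ the truncation has no effect on the supports of $\nabla u_n$ and $\nabla F_n$. Hence $u_{n+1}=\mathcal P_nu_n$ and $F_{n+1}=\mathcal P_nF_n$. Put
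\[
U_l:=u_l^2,\qquad U_{n+1}:=\mathcal P_nU_n,\qquad V_n:=U_n-u_n^2\ge0,\qquad \mathcal E_n:=w(\nabla u_n)^2 .
\]
By induction, $U_n\le\phi F_n$. By \eqref{pos},
\[
V_{n+1}=\mathcal P_nV_n+\pi_n(1-\pi_n)(\nabla u_n)^2\ge\mathcal P_nV_n+\omega_n\mathcal E_n,\qquad \omega_n:=\frac{\alpha\eps}{4n}.
\]
Let $1\le k\le n+2$. Since $Au_n$ solves \eqref{rec1} and $(Au_n)^2=w\,\mathcal E_n$, Jensen's inequality gives
\[
\mathcal E_{n+1}(k)\le(1-\pi_n(k))\mathcal E_n(k)+\pi_n(k-1)\mathcal E_n(k-1).
\]
Put $\bar V_n(k):=V_n(k)+V_n(k-1)$. Since $\pi_n(k)\ge\pi_n(k-1)$,
\[
\bar V_{n+1}(k)\ge(1-\pi_n(k))\bar V_n(k)+\pi_n(k-1)\bar V_n(k-1)+\omega_n\big[\mathcal E_n(k)+\mathcal E_n(k-1)\big].
\]
For all other $k$ we have $\mathcal E_{n+1}(k)=0$. By induction, $\bar V_n\ge(\omega_l+\dots+\omega_{n-1})\mathcal E_n$. For $n=l'$ the sum is at least $\eps/4$, while $\bar V_{l'}\le2\phi F_{l'}$.
\end{proof}

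\begin{prp}\label{smooth}
There is an integer $n_*\ge8\tau$ with $(n_*/\tau)^\alpha\lesssim1$ such that, for all $n\ge n_*$:
\begin{enumerate}
\item[i)] $\|p_n\|\lesssim q_n+\rho_n/\sigma$;
\item[ii)] $\|(1-\pi_n)p_n\|\lesssim\eps\rho_n/\sigma$ if $\theta\ge0$;
\item[iii)] $(1-\pi_n(k))|v_n(k)|\lesssim\rho_n+\beta q_n$ for $k_0<k\le n+1$.
\end{enumerate}
\end{prp}

\begin{proof}
We first choose $n_*$ so that, at time $n_*$ (which we omit from the notation) and on $k_0<k\le n_*+1$,
\begin{equation}\label{init}
p\lesssim1/\sigma,\qquad (1-\pi)p\lesssim\eps/\sigma\ \text{ if }\theta\ge0,\qquad |v|\lesssim1/\eps,\qquad(1-\pi)|v|\lesssim1 .
\end{equation}

Suppose that $\eps b\le1$, and take $n_*:=\lceil8\tau\rceil$. Then $\sigma\asymp1$ and $n_*\asymp1/\eps$, and the first bound is trivial. For any $\theta\ge0$ and $y_n=p_n$, the coefficients in \eqref{rec3} are nonnegative for all $n\ge1$ and $1\le k\le n+1$. Thus $\|z_1\|=\eps$ and $\|z_{n+1}\|\le(1+\eps/n)\|z_n\|+\eps$, so that $\|z_n\|\le\eps n(en)^\eps$. At time $n_*$ this is $O(1)$, which is the second bound. By \eqref{X}, $h$ is the mass function of $K_{n_*}$ for the parameter $\theta+\alpha>0$, multiplied by a constant at most $n_*+b\lesssim1/\eps$. Hence $h\lesssim1/\eps$, and the bound just obtained for $\|z_{n_*}\|$ gives $(1-\pi)h\lesssim1$. The last two bounds follow because $|v(k)|\le h(k)+h(k-1)$ for $k>k_0$.

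Suppose that $\eps b>1$. Take $l_0:=\lceil8\tau\rceil$, $l_1:=\lceil e^{1/\alpha}l_0\rceil$ and $n_*:=\lceil e^{1/\alpha}l_1\rceil$. Lemma \ref{poinc} with $u_n=F_n$ and $\phi=1$ gives $wp_n^2\le8F_n/\eps$ for $n\ge l_1$. In particular $h_{l_1}^2\le8w_+F_{l_1}/\eps$, and Lemma \ref{poinc} with $u_n=h_n$ gives $(\nabla h_{n_*})^2\le64F_{n_*}/\eps^2$. Therefore
\[
p\lesssim\sigma^{-1}\sqrt{F_{n_*}},\qquad |v|\lesssim\eps^{-1}\sqrt{F_{n_*}} ,
\]
and it is enough to prove that $(1-\pi)\sqrt{F_{n_*}}\lesssim\eps$. This is trivial for $\alpha\le1/2$. For $\alpha>1/2$ we have $\eps\theta\ge1/2$ and $n_*\asymp\theta$. The variable $B_n:=n-\alpha K_n$ starts from $\eps$, and it increases by $1$ with probability $B_n/N_n$ and by $\eps$ otherwise. Hence
\[
\E B_{n+1}\le\Big(1+\frac1\theta\Big)\E B_n+\eps,\qquad
\E B_{n+1}^2\le\Big(1+\frac2\theta\Big)\E B_n^2+\Big(2\eps+\frac1\theta\Big)\E B_n+\eps^2 .
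\]
For $n\le n_*$ these give $\E B_n\lesssim\eps\theta$ and $\E B_n^2\lesssim(\eps\theta)^2$. Markov's inequality yields $(n_*-\alpha k)^2F_{n_*}(k)\lesssim(\eps\theta)^2$, and \eqref{init} is proved.

If $\theta\ge0$, we conclude by applying Lemma \ref{prop} to $p_n$ and to $|v_n|$. If $\theta<0$, let $u_n$ be $p_n$ or $|v_n|$, so that $u_n(1)\le q_n$. Since $q_{n+1}=(1-\alpha\beta/N_n)q_n$ and $\beta<1$,
\[
(1-\alpha/N_n)\beta q_n\le\beta q_{n+1},\qquad (1-\pi_n(2))\beta q_n+\pi_n(1)q_n=\beta q_{n+1}.
\]
These relations show that $y_n(k):=(u_n(k)-\beta q_n)_+\ind\{k\ge2\}$ satisfies \eqref{rec2} with $\le$, for $k\ge3$ and for $k=2$ respectively. Lemma \ref{prop}, applied to $y_n$, gives i) and iii).
\end{proof}

\subsection{The upper bound}\label{ss3}

We first treat the martingale $X_n$ in \eqref{X}, for which the factor $\sigma$ is absent.

\begin{prp}\label{mart}
For all $\alpha\in(0,1)$, $\theta>-\alpha$ and $n\in\N$, one has $\dd_K(X_n;S)\lesssim q_n+\rho_n$.
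\end{prp}

\begin{proof}
Since $\rho_n\gtrsim1$ for $n<n_*$, assume that $n\ge n_*$. Let $H_n$ be the piecewise linear interpolation of the values $H_n(w_k):=F_n(k)$, and put $\gamma_n:=1-\alpha/N_n$. We compare $H_{n+1}(t)$ with $H_n(\gamma_nt)$ for $t\ge0$. Write $t=w_k+s$ with $s\in[0,1)$. The two values are both $0$ if $k<0$, and both $1$ if $k>n$.

Let $k_0\le k\le n$, and put $a:=s(1-\pi_n(k+1))$ and $a':=(1-s)\pi_n(k)$. Both numbers lie in $[0,1]$, and $\gamma_nt=w_k+a-a'$. By \eqref{rec1},
\begin{align*}
H_{n+1}(t)&=F_n(k)+a\,p_n(k+1)-a'p_n(k),\\
H_n(\gamma_nt)&=F_n(k)+(a-a')_+\,p_n(k+1)-(a'-a)_+\,p_n(k).
\end{align*}
The difference is $\min\{a,a'\}\nabla p_n(k+1)$. The maximum of $\min\{a,a'\}$ over $s$ is $\pi_n(k)(1-\pi_n(k+1))/\gamma_n$. Hence
\[
|H_{n+1}(t)-H_n(\gamma_nt)|\le\frac{\alpha}{N_n-\alpha}\,(1-\pi_n(k+1))\,|v_n(k+1)| .
\]
In the remaining case $\theta<0$ and $k=0$. Then the difference is $(t-b)q_{n+1}-(\gamma_nt-b)q_n$, which is affine in $t$, vanishes at $t=w_1$, and has modulus $|b|(q_n-q_{n+1})$ at $t=0$. Since $\alpha\beta q_n/N_n=q_n-q_{n+1}$, Proposition \ref{smooth} gives in all cases
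\begin{equation}\label{step}
\sup_{t\ge0}|H_{n+1}(t)-H_n(\gamma_nt)|\lesssim\frac{\alpha\rho_n}n+q_n-q_{n+1}.
\end{equation}

Put $\tilde c_n:=\Gamma(N_n)/\Gamma(N_n-\alpha)$. Then $\gamma_n\tilde c_{n+1}=\tilde c_n$ and $\tilde c_n\sim n^\alpha$, so $H_j(\tilde c_jx)\to F(x)$ as $j\to\infty$. Summing \eqref{step} from $n$ to infinity, we get
\[
\sup_{x\ge0}|H_n(\tilde c_nx)-F(x)|\lesssim q_n+\sum_{j\ge n}\frac{\alpha\rho_j}j
\lesssim q_n+\Big(\frac\tau n\Big)^\alpha\min\Big\{\frac1\eps,\ \log\Big(e+\frac n\tau\Big)+\frac1\alpha\Big\}.
\]
The last minimum is at most $3L_n$. Finally, the Wendel and Gautschi inequalities give
\begin{equation}\label{wendel}
(N_n-1)^\alpha\le\tilde c_n\le c_n\le N_n^\alpha .
\end{equation}
As $K_n+b\le N_n/\alpha$, it follows that $|\tilde c_nX_n-(K_n+b)|\le2$. Therefore $|\PP[X_n\le x]-H_n(\tilde c_nx)|\lesssim\|p_n\|$, and Proposition \ref{smooth} ends the proof.
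\end{proof}

To pass from $X_n$ to $K_n/n^\alpha$, assume again that $n\ge n_*$. For $1\le k\le n$ put $\eta_k:=1-\alpha k/n$, and note that
\begin{equation}\label{eta}
\eps\le\eta_k\le1-\alpha^2k/n\le2\eta_k .
\end{equation}
We have $n^\alpha X_n=\varphi(K_n)$, where $\varphi(t):=(t+b)/\lambda$ and $\lambda:=c_n/n^\alpha$. By \eqref{wendel}, $\lambda\in[3/4,9/8]$ and $\lambda=1+\alpha\theta/n+O((1+\eps\theta_+)/n)$. So $\delta(t):=|\varphi(t)-t|$ is $\frac12$-Lipschitz, and for $1\le k\le n$,
\[
\delta(k)\lesssim1+\eps\theta_++b_+(1-\alpha^2k/n)\lesssim1+b_+(1-\pi_n(k)).
\]
By Proposition \ref{smooth} and $\eps b_+\le\sigma^2$, we obtain $(1+\delta(k))p_n(k)\lesssim q_n+\sigma\rho_n$.

The events $\{K_n\le t\}$ and $\{\varphi(K_n)\le t\}$ agree unless $|K_n-t|\le\delta(K_n)$. An integer $k$ with $|k-t|\le\delta(k)$ satisfies $\frac23\delta(t)\le\delta(k)\le2\delta(t)$, so there are at most $4\delta(t)+1$ such integers. Their total mass is therefore $\lesssim q_n+\sigma\rho_n$. Together with Proposition \ref{mart}, this proves the upper bound in Theorem \ref{main}.

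\subsection{A moment inequality for the Kolmogorov distance}\label{ss4}

\begin{lem}\label{pz}
Let $r\ge1$, and let $Y,S\ge0$ be random variables such that $\E S^{2r}<\infty$ and $\E\phi(Y)\le\E\phi(S)$ for all nondecreasing convex $\phi$. Put $\Delta_s:=\E S^s-\E Y^s$. Then $\Delta_r^2\le\Delta_{2r}\,\dd_K(Y;S)$.
\end{lem}

\begin{proof}
For $a>0$, the function $\phi(x):=2ax^r-x^{2r}+(x^r-a)_+^2$ increases from $0$ to $a^2$, and its last summand is nondecreasing and convex. Hence $a^2\dd_K(Y;S)\ge\E\phi(S)-\E\phi(Y)\ge2a\Delta_r-\Delta_{2r}$. Now optimize over $a$.
\end{proof}

We shall also need the curvature of $\Lambda(s):=\log\E S^s$. Let $\psi$ be the digamma function and $x:=\beta+s$. By \eqref{mom},
\begin{equation}\label{curv}
\Lambda''(s)=\sum_{j\ge0}\Big[\frac1{(x+j)^2}-\frac1{(x+j+\eps(j+1)/\alpha)^2}\Big]\lesssim\frac\eps x+\frac\eps{x^3}.
\end{equation}
Indeed, for $\alpha\ge1/2$ the $j$-th term is at most $4\eps(j+1)/(x+j)^3$, and for $\alpha<1/2$ the sum is at most $\psi'(x)\le x^{-1}+x^{-2}$. In particular,
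\begin{equation}\label{var}
\Var X_n\le\Var S\lesssim(\eps/\beta)(\E S)^2\qquad\text{if }\beta\ge1 .
\end{equation}

\subsection{Conclusion}\label{ss5}

Since $F$ is continuous, $2d_n\ge\|p_n\|\ge q_n$. It remains to prove that $d_n\gtrsim M:=\min\{1,\sigma\rho_n\}$.

If $\beta\le\eps$, then $\sigma=1$ and $\tau=1/\eps$. In this case
\[
q_n=\prod_{i=1}^{n-1}\Big(1+\frac{\alpha\beta}{i-\alpha}\Big)^{-1}\ge e^{-2}n^{-\alpha\beta},\qquad M\le\rho_n^\beta\le\eps^{-2\eps}n^{-\alpha\beta},
\]
and the claim follows. From now on $\beta>\eps$. We apply Lemma \ref{pz} with
\[
r:=\sigma/\eps,\qquad Y:=(K_n-2)_+/n^\alpha ,
\]
noting that $\dd_K(Y;S)\le d_n+2\|p_n\|\le5d_n$. Put $\bar a:=\beta+r$, so that $\bar a\ge1/\eps$ and $\bar a\ge\tau$. The argument has three steps.

\smallskip
A) \emph{Conditional moments.} Let $\ell_s(k):=\log\E[S^s|K_n=k]-s\log((k-2)_+/n^\alpha)$, which is $+\infty$ for $k\le2$. By the change of measure,
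\begin{equation}\label{tilt}
\Delta_s=\E S^s\cdot\E_{b+s}\big[1-e^{-\ell_s(K_n)}\big].
\end{equation}
For $3\le k\le n$, \eqref{mom} gives $\ell_s(k)=\int_\beta^{\beta+s}I(a)\,\dd a$, where
\[
I(a):=\psi(k-1+a)-\log(k-2)-\alpha\psi(n-\alpha+\alpha a)+\alpha\log n .
\]
From $\log(x-1)<\psi(x)<\log x$ we get $J(a)\le I(a)\le J(a)+12/k$, where
\[
J(a):=\log\Big(1+\frac ak\Big)-\alpha\log\Big(1+\frac{\alpha a}n\Big)=\int_0^a\frac{n-\alpha^2k+\alpha\eps x}{(k+x)(n+\alpha x)}\,\dd x .
\]
By concavity of the logarithm, $J(a)\ge\log\frac{1+a/k}{1+\alpha^2a/n}\ge1-\frac{1+\alpha^2a/n}{1+a/k}$. Using \eqref{eta} in this bound and in the integral, we find
\[
\frac{a\eta_k}{k+a}\le I(a)\le\frac{3a\eta_k+12}k .
\]
In particular $\ell_1\ge0$, that is, $Y\le\E[S|K_n]$. By Jensen's inequality, Lemma \ref{pz} applies. Moreover, for $1\le k\le n$,
\begin{equation}\label{G}
\ell_r(k)\ge\tfrac14G(k),\qquad\min\{1,\ell_{2r}(k)\}\lesssim G(k),\qquad\text{where } G(k):=\frac{r\bar a\eta_k}{k+\bar a}.
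\end{equation}
For the first bound, integrate over $a\in[\beta+r/2,\bar a]$. For the second, use $\bar a\eta_k\ge1$ if $k>2\bar a$, and $G(k)\ge r\eps/3\ge1/3$ otherwise.

\smallskip
B) \emph{The two moment gaps.} We claim that
\begin{equation}\label{gaps}
\Delta_r\gtrsim M\,\E S^r,\qquad\Delta_{2r}\lesssim M\,\E S^{2r}.
\end{equation}
If $n\le\tau$, then $M=1$ and $G\ge1/2$ on $[1,n]$, so \eqref{gaps} follows from \eqref{tilt} and \eqref{G}. Let $n>\tau$. For $s\in[r,2r]$ put $\vartheta:=\theta+\alpha s\ge0$. From $1/\eps\le r\le1/\eps+b_+$ we get $\frac34\tau\le1+\vartheta\le3\tau$. The transition probabilities of $(K_n)$ then give
\begin{align*}
\mu_s&:=\E_{b+s}[K_n+b+s]=(\beta+s)\prod_{i=1}^{n-1}\Big(1+\frac\alpha{\vartheta+i}\Big)\asymp\bar a\Big(\frac n\tau\Big)^\alpha,\\
\zeta_s&:=1-\frac{\alpha\mu_s}{n+\vartheta}=1-\prod_{i=1}^n\Big(1-\frac\eps{\vartheta+i}\Big)\asymp\eps L_n .
\end{align*}
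Consequently $r\bar a\zeta_s/\mu_s\asymp\sigma\rho_n$.

By \eqref{var}, under $\PP_{b+r}$ the variance of $K_n+b+r$ is $\lesssim\eps\mu_r^2/\bar a\lesssim\zeta_r^2\mu_r^2$. By Cantelli's inequality, the event $K_n+b+r\le(1+\zeta_r/2)\mu_r$ has $\PP_{b+r}$-probability $\gtrsim1$. On this event $\eta_{K_n}\ge\zeta_r/2$ and $K_n+\bar a\le3\mu_r$, so $G(K_n)\gtrsim\sigma\rho_n$. This proves the first bound in \eqref{gaps}. For the second, take $s:=2r-1$ and use the last identity in \eqref{X}:
\[
\E_{b+2r}G(K_n)=\frac{\E_{b+s}[(K_n+b+s)G(K_n)]}{\mu_s}\lesssim\frac{r\bar a\,\E_{b+s}\eta_{K_n}}{\mu_s}\lesssim\frac{r\bar a\zeta_s}{\mu_s}\asymp\sigma\rho_n .
\]

\smallskip
C) \emph{Comparison of $\E S^r$ and $\E S^{2r}$.} By \eqref{curv},
\[
\Lambda(2r)-2\Lambda(r)\le\int_0^{2r}s\Lambda''(s)\,\dd s\lesssim\min\Big\{\eps r,\frac{\eps r^2}\beta\Big\}+\frac\eps\beta=\min\Big\{\sigma,\frac{\sigma^2}{\eps\beta}\Big\}+\frac\eps\beta\lesssim1 .
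\]
Lemma \ref{pz} and \eqref{gaps} now give $5d_n\ge\Delta_r^2/\Delta_{2r}\gtrsim M$. This proves Theorem \ref{main}. \qed

\begin{rmk}
Fix $\alpha$ and let $\theta=\theta_n\to\infty$. By Theorem \ref{main}, $d_n\to0$ if and only if $\theta_n=o(n^{2\alpha/(2\alpha+1)})$. By Proposition \ref{mart}, the approximation of the law of $K_n$ by that of $c_nS-\theta/\alpha$ is valid throughout the larger range $\theta_n=o(n)$.
\end{rmk}

\section{Proof of Theorem \ref{exact}}\label{sec3}

In this section constants may depend on $\alpha$ and $\theta$, and $m:=n^\alpha$.

We first control the tail. Let $y\ge1$. By the change of measure,
\[
\PP[X_n>y]-\PP[S>y]=\E S\cdot\E_{b+1}[\phi(X_n)-\phi(S)],\qquad\phi(t):=t^{-1}\ind\{t>y\},
\]
where $X_n$ is still defined with the parameter $\theta$. We have $|X_n-K_n/m|=O(1/m)$. Under $\PP_{b+1}$ the density of $S$ is bounded, so Theorem \ref{main} gives $\dd_K(X_n;S)=O(1/m)$ under that law. Since $\phi$ has total variation $2/y$, for large $n$ we obtain
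\begin{equation}\label{tail}
m\,\big|\PP[K_n\le my]-F(y)\big|=O\Big(\frac1y+\sup_{s\ge y/2}f(s)\Big),
\end{equation}
and the right-hand side tends to $0$ as $y\to\infty$.

Next we expand on compact sets. By \eqref{ml}, $F(x)=\sum_{j\ge0}a_jx^{\beta+j}$, where
\[
a_j:=\frac{\Gamma(1+\theta)}{\Gamma(\beta)}\,\frac{(-1)^j}{j!\,(\beta+j)\,\Gamma(\eps-\alpha j)}
\]
are the coefficients of an entire function. For $1\le k\le n$,
\begin{equation}\label{series}
F_n(k)=\sum_{j=0}^{k-1}a_j\,\frac{\Gamma(k+\beta)}{\Gamma(k-j)}\,\frac{\Gamma(n-\alpha-\alpha j)}{\Gamma(n+\theta)},
\end{equation}
since the difference in $k$ of the right-hand side is \eqref{pmf}. Fix $R\ge1$, and let $1\le k\le Rm$ and $x:=k/m$. From now on constants may also depend on $R$. We have
\begin{align*}
\frac{\Gamma(k+\beta)}{\Gamma(k-j)}&=k^{\beta+j}\Big[1+\frac{(\beta+j)(b-j)}{2k}+O\Big(\frac{(1+j)^4}{k^2}\Big)\Big]&&(j\ge0),\\
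\frac{\Gamma(n-\alpha-\alpha j)}{\Gamma(n+\theta)}&=m^{-\beta-j}\big[1+O(2^j/n)\big]&&(0\le j<k).
\end{align*}
The first formula follows from $\Gamma(k)/\Gamma(k-j)=k^j\prod_{i\le j}(1-i/k)$, which vanishes for $j\ge k$. The second follows from Stirling's formula, since $j=o(n)$. Inserting both in \eqref{series} gives
\begin{equation}\label{edge}
F_n(k)=F(x)+\frac{u(x)}m+O\Big(\frac{x^\beta}{k^2}+\frac{x^\beta}n\Big),\qquad u(x):=bf(x)-\frac12xf'(x).
\end{equation}

Let $\theta\ge0$. The remainder in \eqref{edge} is $o(1/m)$, uniformly in $1\le k\le Rm$. For $b>0$ this is immediate. For $b=0$ the first expansion is exact at $j=0$, so that $x^\beta/k^2$ may be replaced by $x^2/k^2=m^{-2}$. The functions $f$ and $u$ are continuous on $[0,\infty)$, and $u(0)=0$. Hence, uniformly in $0\le k\le Rm$ and $t\in[0,1)$,
\[
m\big[F_n(k)-F(x+t/m)\big]=u(x)-tf(x)+o(1).
\]
The supremum over $t$ of $|u-tf|$ is $\frac12(f+|2u-f|)$. Letting $n\to\infty$ and then $R\to\infty$, and using \eqref{tail}, we obtain the first formula of the theorem.

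Let $\theta<0$, so that $\beta<1$. By \eqref{tail}, the range $y\ge1$ contributes $o(m^{-\beta})$ to $d_n$. By \eqref{edge}, the interval $[k/m,(k+1)/m)$ contributes $O(m^{-\beta}k^{\beta-1})$ for $1\le k\le m$. For fixed $k$ and $y$, \eqref{series} gives $m^\beta F_n(k)\to a_0t_k$, where $t_k:=\Gamma(k+\beta)/\Gamma(k)$ and $t_0:=0$, while $m^\beta F(y/m)\to a_0y^\beta$. Since $t_k\le k^\beta$, we conclude that
\[
\lim_{n\to\infty}m^\beta d_n=a_0\sup_{k\ge0}\big[(k+1)^\beta-t_k\big].
\]
Now $t_k-t_{k-1}=\beta\,\Gamma(k+b)/\Gamma(k)\ge\beta k^{b}\ge(k+1)^\beta-k^\beta$. So the supremum is attained at $k=0$ and equals $1$. This is the second formula. \qed

\section{The $\alpha$-diversity of Poisson-Kingman partitions}\label{sec4}

The conditional law of the Ewens-Pitman partition given $S=s$ does not depend on $\theta$. Pitman \cite{Pit03} gives an explicit version of it, under which the law of $K_n$ is continuous in $s$. Mixing this version over an arbitrary distribution function $F$ on $(0,\infty)$ gives an $\alpha$-stable Poisson-Kingman partition, for which $K_n/n^\alpha$ converges almost surely to a variable $S$ with distribution function $F$. By Gnedin and Pitman \cite{GP}, every Gibbs partition of type $\alpha\in(0,1)$ with $0<S<\infty$ is of this form.

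In this section $\PP$, $F$ and $d_n$ refer to such a partition. We keep $\PP_b$ and $\E_b$ for the Ewens-Pitman model, and write $f_b$ for the density \eqref{ml}. If $F$ has a locally Lipschitz density $f$ on $(0,\infty)$, put
\[
\|F\|_\alpha:=\operatorname*{ess\,sup}_{s>0}\Big\{\big(1+s^{1/(1-\alpha)}\big)f(s)+s|f'(s)|\Big\},
\]
and otherwise put $\|F\|_\alpha:=+\infty$.

\begin{thm}\label{pk}
For every $\alpha\in(0,1)$ there are constants $c_\alpha,C_\alpha>0$ such that every $\alpha$-stable Poisson-Kingman partition satisfies
\[
c_\alpha\|F\|_\alpha\le\limsup_{n\to\infty}n^\alpha d_n\le\sup_{n\in\N}n^\alpha d_n\le C_\alpha\|F\|_\alpha .
\]
In particular, $d_n=O(n^{-\alpha})$ if and only if $\|F\|_\alpha<+\infty$.
\end{thm}

For example, the rate $n^{-\alpha}$ holds, and is optimal, for the normalized generalized gamma process. There $f(s)$ is proportional to $\exp(-\lambda s^{-1/\alpha})g(s)$ with $\lambda>0$.

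The proof follows the pattern of the Korovkin, Voronovskaya and saturation theorems for positive operators (DeVore and Lorentz \cite{DL}), with the densities $f_b$ as test functions. Constants now depend on $\alpha$ only, and $m:=n^\alpha$. Put $\chi(s):=-sg'(s)/g(s)$, which is continuous on $[0,\infty)$. By Wright \cite{Wri}, $g(s)$ is asymptotic to a constant multiple of $s^{(\alpha-1/2)/\eps}\exp(-\eps\alpha^{\alpha/\eps}s^{1/\eps})$, uniformly in a sector around the positive axis. Cauchy's estimates for $\log g$ then give
\begin{equation}\label{chi}
\chi(s)\sim\alpha^{\alpha/\eps}s^{1/\eps},\qquad s\chi'(s)\sim\chi(s)/\eps\qquad(s\to\infty).
\end{equation}

We need three lemmas. The first uses the monotonicity of the reversed chain, an idea from \cite{GP}.

\begin{lem}\label{mono}
For all $n$ and $k$, the function $s\mapsto\PP[K_n\le k\,|\,S=s]$ is nonincreasing.
\end{lem}

\begin{proof}
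Work under $\PP_0$. The sequence $K_l,K_{l-1},\dots,K_1$ is a Markov chain with steps $0$ and $-1$, so two copies of it cannot cross without meeting. Hence $\kappa_l(j):=\PP_0[K_n\le k\,|\,K_l=j]$ is nonincreasing in $j$ for $l\ge n$. By Helly's theorem, the functions $s\mapsto\kappa_l(\min\{\lceil sl^\alpha\rceil,l\})$ converge along a subsequence to a nonincreasing function $\kappa$. Since $K_l/l^\alpha\to S$ and $S$ has no atoms, $\kappa_l(K_l)\to\kappa(S)$ almost surely along this subsequence. For bounded continuous $\phi$, pass to the limit in
\[
\E_0\big[\ind\{K_n\le k\}\phi(K_l/l^\alpha)\big]=\E_0\big[\kappa_l(K_l)\phi(K_l/l^\alpha)\big].
\]
This shows that $\kappa$ is a version of the conditional probability, and continuity in $s$ gives the claim.
\end{proof}

\begin{lem}\label{window}
There is $x_0\ge1$ with the following property. For $x\ge x_0$ put $b:=\chi(x)$ and $\omega:=x/\sqrt b$. Then $\omega\le x/4$ and $\E_bS\asymp b^\eps\asymp x$. Moreover, $f_b\asymp1/\omega$ and $|f_b'|\lesssim1/\omega^2$ on $[x-\omega,x+\omega]$.
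\end{lem}

\begin{proof}
The first claims follow from \eqref{chi} and \eqref{mom}. We have $(\log f_b)'(s)=(b-\chi(s))/s$. By \eqref{chi}, for large $x$ the function $f_b$ attains its maximum at $x$, and $|(\log f_b)'|\lesssim1/\omega$ on $[x-\omega,x+\omega]$. Thus $f_b\asymp f_b(x)$ on this interval, which forces $f_b(x)\lesssim1/\omega$. By \eqref{var}, $\Var_bS\lesssim\omega^2$, so Chebyshev's inequality gives $f_b(x)\gtrsim1/\omega$.
\end{proof}

\begin{lem}\label{voron}
For every $\phi\in C_c^\infty(0,\infty)$, uniformly in $s>0$,
\begin{equation}\label{L}
m\big(\E[\phi(K_n/m)\,|\,S=s]-\phi(s)\big)\longrightarrow\mathcal L\phi(s):=\tfrac12s\phi''(s)+(1-\chi(s))\phi'(s).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal M(z):=\E_0S^z=\Gamma(1+z)/\Gamma(1+\alpha z)$, which decays exponentially along vertical lines. The formulas \eqref{mom} extend analytically to complex exponents. For imaginary $z$ and a fixed integer $j\ge0$ they give
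\[
\E_0\big[S^z[K_n+z]_{(j)}\big]=\mathcal M(z+j)\frac{\Gamma(n+\alpha z+\alpha j)}{\Gamma(n+\alpha z)}=\mathcal M(z+j)\,m^j\Big[1+O\Big(\frac{(1+|z|)^{j+1}}n\Big)\Big].
\]
For $j\ge1$, expand $K_n^j=[K_n+z]_{(j)}-\big(jz+\binom j2\big)[K_n+z]_{(j-1)}+\cdots$, where all coefficients are polynomials in $z$. Since $m=o(n)$, we find
\[
m\,\E_0\big[S^z\big((K_n/m)^j-S^j\big)\big]\longrightarrow-\Big(jz+\binom j2\Big)\mathcal M(z+j-1)
\]
in $L^1$ of the imaginary axis. As $(1-\chi)g=(sg)'$, an integration by parts shows that the limit is $\E_0[S^z\mathcal L\phi(S)]$ with $\phi(s)=s^j$. By Mellin inversion, \eqref{L} holds for every polynomial $\phi$, locally uniformly in $s>0$.

Consequently $m\,\E[(K_n/m-s)^j|S=s]$ converges locally uniformly to $1-\chi(s)$, $s$ and $0$ for $j=1$, $2$ and $4$, respectively. Taylor's formula now gives \eqref{L} locally uniformly for $\phi\in C_c^\infty(0,\infty)$. Suppose that $\phi$ is supported in $[a,a']$. For $s\ge2a'$, Lemma \ref{mono} and the fourth moment bound give
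\[
\big|\E[\phi(K_n/m)\,|\,S=s]\big|\le\sup|\phi|\cdot\PP[K_n/m\le a'\,|\,S=2a']=o(1/m).
\]
The range $s\le a/2$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pk}]
\emph{The upper bound.} Let $B:=\|F\|_\alpha<\infty$. As $\int f=1$, we have $B\gtrsim1$, so we may assume that $n$ exceeds a constant depending on $\alpha$. Let $\delta\in(0,1)$ be a small constant, and let $0<x\le\delta n^\eps$. Choose $b:=0$ if $x\le2x_0$ and $b:=\chi(x)$ otherwise. Define $X_n$ and $c_n$ by \eqref{X} with this $b$, and put $t(x):=xc_n-b$, so that $\{X_n\le x\}=\{K_n\le t(x)\}$. By \eqref{wendel},
\begin{equation}\label{tx}
|t(x)-mx|\lesssim1+x^{1/\eps},
\end{equation}
with a constant independent of $\delta$. The main step is to prove that
\begin{equation}\label{claim}
\big|\PP[K_n\le t(x)]-F(x)\big|\lesssim B/m .
\end{equation}

The left-hand side equals $|\int f\xi|$, where $\xi(s):=\PP[K_n\le t(x)|S=s]-\ind\{s\le x\}$. The function $\xi$ has the sign of $s-x$. By Lemma \ref{mono}, $|\xi|$ is nondecreasing on $(0,x]$ and nonincreasing on $(x,\infty)$. Put $\nu:=(1+b)^\alpha/m$. By Proposition \ref{mart}, $\dd_K(X_n;S)\lesssim\nu$ under $\PP_b$, and in particular $|\int f_b\xi|\lesssim\nu$. With $\lambda:=f(x)/f_b(x)$, this gives
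\begin{equation}\label{split}
\Big|\int f\xi\Big|\lesssim\lambda\nu+\int|f-\lambda f_b|\,|\xi| .
\end{equation}

For $y\ge0$ put $\Psi(y):=\E_b(y-S)_+-\E_b(y-X_n)_+$. Since $X_n=\E_b[S|K_n]$, we have $\Psi\ge0$ and
\begin{equation}\label{Psi}
\int f_b(s)\,|s-x|\,|\xi(s)|\,\dd s=\E_b\big[(S-x)(\ind\{X_n\le x\}-\ind\{S\le x\})\big]=\Psi(x).
\end{equation}
The function $\Psi$ vanishes at $0$ and has Lipschitz constant $\lesssim\nu$. By \eqref{mom} and the log-convexity of $\Gamma$, $\Var_b(S|K_n)\le X_n/c_n$. Hence
\begin{equation}\label{L2}
2\int_0^\infty\Psi=\E_b(S-X_n)^2\lesssim\E_bS/m .
\end{equation}

Suppose that $x\le2x_0$. Then $f_b=g$, $\lambda\lesssim B$ and $\Psi(x)\lesssim x/m$. On $(0,4x_0]$ we have $g\asymp1$ and $|f(s)-\lambda g(s)|\lesssim B|s-x|/x$; here we use the bound on $f'$ for $s\ge x/2$, and the bound on $f$ for $s<x/2$. By \eqref{Psi}, this interval contributes $\lesssim B/m$ to \eqref{split}. Restricting \eqref{Psi} to $[3x_0,4x_0]$ and using monotonicity gives $|\xi|\lesssim1/m$ on $[4x_0,\infty)$. This proves \eqref{claim} in the present case.

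Suppose that $x>2x_0$, and take $\omega$ from Lemma \ref{window}. Then
\[
\nu\omega^2\asymp x/m,\qquad\lambda\lesssim B\omega/b\lesssim Bb^{-\alpha},\qquad\lambda\nu\lesssim B/m .
\]
The Lipschitz bound and \eqref{L2} give $\Psi(x)^2\lesssim\nu\int\Psi\lesssim\nu x/m$, that is, $\Psi(x)\lesssim\nu\omega$. On $W:=[x-\omega,x+\omega]$,
\[
|f(s)-\lambda f_b(s)|\lesssim\Big(\frac Bx+\frac\lambda{\omega^2}\Big)|s-x|\lesssim\frac{B\omega}x\,f_b(s)\,|s-x| .
\]
By \eqref{Psi}, $W$ contributes $\lesssim B\nu\omega^2/x\asymp B/m$ to \eqref{split}. Restricting \eqref{Psi} to $\omega/2\le|s-x|\le\omega$ and using monotonicity gives $|\xi|\lesssim\nu$ outside $W$. Therefore
\[
\lambda\int_{W^c}f_b|\xi|+\int_{W^c\cap[x/2,\infty)}f|\xi|\lesssim\lambda\nu+B\nu x^{-\alpha/\eps}\lesssim B/m .
\]

It remains to bound $\int_0^{x/2}f|\xi|$. Put $b':=\chi(x/2)\le b$ and $X_n':=\E_{b'}[S|K_n]$. By Lemma \ref{window}, $\PP_{b'}[x/2\le S\le5x/8]\gtrsim1$. If $K_n>t(x)$, then $X_n'\ge K_n/c_n>x-b/c_n\ge3x/4$ for small $\delta$, because $b/c_n\lesssim\delta^{\alpha/\eps}x$. By monotonicity, Markov's inequality and \eqref{L2} for the parameter $b'$,
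\[
\sup_{s\le x/2}|\xi(s)|\lesssim\PP_{b'}[K_n>t(x),\,S\le5x/8]\le\PP_{b'}[X_n'-S\ge x/8]\lesssim\frac1{mx}.
\]
Since $f\le B$, this completes the proof of \eqref{claim}.

Now let $0\le y\le\delta n^\eps/2$, and put $x_\pm:=y\pm C_1(1+y^{1/\eps})/m$. Choose first $C_1$ large, then $\delta$ small, and then $n$ large. We then have $|x_\pm-y|\le(1+y)/4$ and $x_+\le\delta n^\eps$. By \eqref{tx}, $t(x_+)\ge my$, and $t(x_-)\le my$ whenever $x_->0$. Hence \eqref{claim} gives
\[
F(x_-)-O(B/m)\le\PP[K_n\le my]\le F(x_+)+O(B/m).
\]
Moreover $F(x_+)-F(x_-)\lesssim B/m$, since $f\lesssim B/(1+y^{1/\eps})$ on $[x_-,x_+]$. Larger values of $y$ are covered by the monotonicity of the two distribution functions, because $1-F(\delta n^\eps/2)\lesssim B/m$. Thus $d_n\lesssim B/m$.

\smallskip
\emph{The lower bound.} Suppose that $d_n\le D/m$ for all large $n$. We show that $\|F\|_\alpha\lesssim D$. The distribution function of $K_n/m$ is constant on each interval $[k/m,(k+1)/m)$. For every $x>0$, the number $xn^\alpha$ fails to be an integer for infinitely many $n$. It follows that $F$ has no atoms, and then that $F((k+1)/m)-F(k/m)\le2D/m$. Letting $n\to\infty$, we see that $F$ has a density $f\le2D$.

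For $\phi\in C_c^\infty(0,\infty)$ we have $m|\E\phi(K_n/m)-\E\phi(S)|\le D\int|\phi'|$. By Lemma \ref{voron}, $|\int f\mathcal L\phi|\le D\int|\phi'|$. By the Hahn-Banach theorem, in the sense of distributions,
\[
(1-\chi)f-\tfrac12(sf)'=G_0+c_0 ,
\]
where $|G_0|\le D$ and $c_0$ is a constant. Thus $f$ has a locally Lipschitz version, and integrating over $[1,2]$ shows that $|c_0|\lesssim D$. Therefore, almost everywhere,
\begin{equation}\label{ode}
sf'(s)=-2\chi(s)f(s)+O(D).
\end{equation}
By \eqref{chi} and \eqref{ode}, the function $y:=\chi f$ satisfies $sy'=\chi\cdot(-2y+O(D))$ on $[x_0,\infty)$. So $y$ decreases wherever it exceeds a fixed multiple of $D$, and hence $|\chi|f\lesssim D$ on $(0,\infty)$. By \eqref{chi} and \eqref{ode} again, $\|F\|_\alpha\lesssim D$.
\end{proof}

\end{document}
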